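\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}

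\title{A Frankel theorem for the K\"ahler curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact K\"ahler manifold of sufficiently large complex dimension $n$ is biholomorphic to $\CP^n$ if the lowest $\floor{n/2}$ eigenvalues of its K\"ahler curvature operator have positive sum. Linear growth in $n$ is the best possible order.

We also obtain a corresponding version of Mok's uniformization theorem.
\end{abstract}

\maketitle

\section*{Introduction}

How much positive curvature is needed to determine the complex structure of a compact K\"ahler manifold? The basic answer is the Frankel conjecture, proved by Mori \cite{Mor79} and Siu-Yau \cite{SY80}: only complex projective space has positive bisectional curvature. Chen \cite{Che07} and Gu-Zhang \cite{GZ10} showed that positive orthogonal bisectional curvature is enough.

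The Bochner technique \cite{Boc46} works under other assumptions, but it only restricts the cohomology. Let $\lambda_1 \leq \ldots \leq \lambda_{n^2}$ be the eigenvalues of the K\"ahler curvature operator $\RR \colon \mathfrak{u}(n) \to \mathfrak{u}(n)$ in complex dimension $n$. The operator is called {\em $k$-positive} if
\[
\lambda_1 + \ldots + \lambda_{\floor{k}} + (k - \floor{k}) \lambda_{\floor{k}+1} > 0.
\]
Petersen and Wink \cite{PW21} proved that $(3-\frac{2}{n})$-positivity forces the rational cohomology ring to be that of $\CP^n$. Wink \cite{Win26} improved this to $(4-\frac{2}{n-1})$-positivity for $n \geq 6$ and conjectured that $n$-positivity suffices. Li-Ricci-Wink \cite{LRW26} obtained stronger results for the Hodge numbers $h^{p,0}$ and $h^{n-1,1}$. There is a parallel theory for the Calabi curvature operator, due to Broder-Nienhaus-Petersen-Stanfield-Wink \cite{BNPSW}.

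These results leave open whether the manifold actually is $\CP^n$. As noted in \cite{PW21}, this is true for $k=2$ because the orthogonal bisectional curvature is then positive. That reasoning fails for larger $k$. Cohomology alone does not decide the question either, since odd-dimensional quadrics are rational cohomology projective spaces.

Our main result identifies the manifold when $k$ is half the dimension.

\begin{maintheorem}
\label{ThmA}
There is $n_0$ such that the following holds. Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n \geq n_0$.

If
\[
\lambda_1 + \ldots + \lambda_{\floor{n/2}} > 0,
\]
then $M$ is biholomorphic to $\CP^n$.
\end{maintheorem}

The K\"ahler curvature operator of $\CP^1 \times \CP^{n-1}$ is nonnegative with a kernel of dimension $2n-2$, and so it is $(2n-1)$-positive. Thus Theorem \ref{ThmA} is asymptotically optimal up to a factor of four. We do not determine the sharp threshold, and we have not computed $n_0$. Remark \ref{FourPositive} gives a weaker statement for all $n \geq 9$.

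For K\"ahler-Einstein metrics, $\frac{n+1}{2}$-positivity implies constant holomorphic sectional curvature by \cite[Theorem E]{PW21}. Theorem \ref{ThmA} recovers the complex structure in essentially the same range without the Einstein equation.

There is also a version of Mok's \cite{Mok88} uniformization theorem.

\begin{maintheorem}
\label{ThmB}
Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n \geq n_0$.

If
\[
\lambda_1 + \ldots + \lambda_{\floor{n/2}-1} \geq 0,
\]
then $M$ is biholomorphic to $\CP^n$ or $\RR \geq 0$. In both cases the universal cover is biholomorphic to the product of some $\C^m$ with a Hermitian symmetric space of compact type.
\end{maintheorem}

The proof of Theorem \ref{ThmA} starts from the equalities $h^{p,p}=1$ established in \cite{PW21}. They turn the Chern classes of $M$ into rational numbers. We show that the curvature assumption bounds these numbers, makes the Fano index large, and implies $H^1(M,TM)=0$. The central step is then the following statement, which does not involve a metric.

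\begin{maintheorem}
\label{ThmC}
For every $A \geq 1$ there is $n_1$ such that the following holds. Let $M$ be a Fano manifold of dimension $n \geq n_1$ with $h^{p,p}=1$ for $0 \leq p \leq n$. Let $H$ be the ample generator of $H^2(M,\Z)$ and write $c_j(M) = \gamma_j H^j$.

If $\gamma_1 \geq \frac{3n}{4}+1$ and $|\gamma_j| \leq A^n$ for all $j$, then
\[
\ch(TM) + 1 = \sum_{j=1}^D e_j \exp(jH)
\]
with $e_j \in \Z$ and with $D$ bounded in terms of $A$.

If in addition $H^1(M,TM)=0$, then $M$ is a projective space or a quadric.
\end{maintheorem}

The first conclusion says that the Chern character has the same form as that of a weighted complete intersection. Its proof is arithmetic. The Riemann-Roch theorem shows that the Chern roots are bounded independently of $n$. A volume estimate shows that the Chern character, expanded in powers of $1-e^{-H}$, has small denominators. P\'olya's \cite{Pol28} method of Hankel determinants then makes it a Laurent polynomial in $e^H$.

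Odd-dimensional quadrics pass all of these tests. We exclude them with Berndtsson's \cite{Ber11} curvature formula for direct images.

\begin{maintheorem}
\label{ThmD}
For $n \geq 3$, the smooth quadric of dimension $n$ has no K\"ahler metric with $\floor{\frac{n-1}{2}}$-positive K\"ahler curvature operator.
\end{maintheorem}

Section \ref{SecPrelim} collects background on curvature operators and rational curves. The pointwise estimates are proven in section \ref{SecCurv}. In section \ref{SecIndex} we estimate the Fano index by Morse theory on a path space. Theorems \ref{ThmC} and \ref{ThmD} are proven in sections \ref{SecArith} and \ref{SecQuadric}, and Theorems \ref{ThmA} and \ref{ThmB} in section \ref{SecMain}.

\section{Preliminaries}
\label{SecPrelim}

\subsection{The K\"ahler curvature operator}

We write $T=TM$ for the holomorphic tangent bundle and identify $\mathfrak{u}(n)$ with the Hermitian endomorphisms of $T_xM$. The symbol $|\cdot|$ denotes the Hilbert-Schmidt norm. Let $\{\Xi_\alpha\}$ be an orthonormal eigenbasis for $\RR$. Up to a positive normalizing factor,
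\begin{equation}
\label{Bianchi}
R(a,\bar b,c,\bar d) = \sum_\alpha \lambda_\alpha \langle \Xi_\alpha a,b\rangle \langle \Xi_\alpha c,d\rangle
= \sum_\alpha \lambda_\alpha \langle \Xi_\alpha a,d\rangle \langle \Xi_\alpha c,b\rangle.
\end{equation}
The second equality is the Bianchi identity. With $\rho$ the Ricci endomorphism, it gives
\begin{equation}
\label{Kraus}
\RR(S) = \sum_\alpha \lambda_\alpha \tr(\Xi_\alpha S)\, \Xi_\alpha = \sum_\alpha \lambda_\alpha \Xi_\alpha S \Xi_\alpha,
\qquad
\rho = \RR(\id) = \sum_\alpha \lambda_\alpha \Xi_\alpha^2,
\end{equation}
cf. \cite[Proposition 4.2]{LRW26}. Every orthonormal basis satisfies
\begin{equation}
\label{Complete}
\sum_\alpha \langle \Xi_\alpha a,d\rangle \langle \Xi_\alpha c,b\rangle = \langle a,b \rangle \langle c,d\rangle,
\qquad
\sum_\alpha \Xi_\alpha^2 = n \id.
\end{equation}

From now on $k$ is an integer. If $\RR$ is $k$-positive, then $\lambda_k>0$, and the numbers $\nu_\alpha = \max\{\lambda_k - \lambda_\alpha,0\}$ satisfy
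\begin{equation}
\label{Nu}
\nu := \sum_\alpha \nu_\alpha < k \lambda_k.
\end{equation}
The next lemma is the principle behind \cite[Lemma 1.8]{PW21}.

\begin{lemma}
\label{Weights}
Let $\RR$ be $k$-positive and $q>0$. If $0 \leq q_\alpha \leq q$ and $\sum q_\alpha \geq kq$, then $\sum \lambda_\alpha q_\alpha>0$.
\end{lemma}
\begin{proof}
We have $\sum \lambda_\alpha q_\alpha \geq \lambda_k \sum q_\alpha - \nu q > 0$.
\end{proof}

We will use the following part of \cite[Theorem B]{PW21}.

\begin{theorem}[Petersen-Wink]
\label{PW}
Let $M$ be a compact connected K\"ahler manifold of dimension $n$ and let $2p \leq n$. If $\RR$ is $(n+1-p)$-positive, then $h^{p,p}=h^{n-p,n-p}=1$.
\end{theorem}

\subsection{Minimal rational curves}
\label{SubCurves}

Let $M$ be a Fano manifold with $h^{1,1}=1$. It is simply connected, and $\Pic(M) = H^2(M,\Z)$ is generated by an ample line bundle $L$. Let $\iota$ be the least anticanonical degree of a rational curve through a general point. By Mori's theorem, $\iota \leq n+1$.

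For $x$ in a Zariski open set, let $Z_x$ be a component of the normalized space of rational curves of degree $\iota$ through $x$. The following facts can be found in \cite[II.2, II.3, II.5, IV.2]{Kol96}, \cite{Keb02} and \cite{AC12}.
\begin{enumerate}
\item $Z_x$ is a projective manifold of dimension $\iota-2$. There are a $\CP^1$-bundle $\pi \colon U_x \to Z_x$ with a section $\Sigma_x$, and an evaluation map $\ev_x \colon U_x \to M$. This map contracts $\Sigma_x$ to $x$ and is finite over $M \setminus \{x\}$. The conormal bundle $\psi$ of $\Sigma_x$ is ample on $\Sigma_x = Z_x$.
\item Every curve $f \colon \CP^1 \to M$ in $Z_x$ is free, i.e. $f^*T$ has no negative summands. The general one is an immersion with normal bundle $\OO(1)^{\iota-2} \oplus \OO^{n+1-\iota}$.
\item At a point of $U_x \setminus \Sigma_x$ on the curve $f$, the rank of $d\ev_x$ is the number of positive summands of $f^*T$.
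\item By \cite[Proposition 1.3]{AC12}, $c_1(Z_x) = \pi_* \ev_x^* \ch_2(T) + \frac{\iota-2}{2} \psi$.
\end{enumerate}
Let $e$ be the degree of $L$ on these curves. Restriction to a fiber and to $\Sigma_x$ shows that
\begin{equation}
\label{PullbackL}
\ev_x^* L = e \, (\Sigma_x + \pi^*\psi) \quad \text{in } \Pic(U_x).
\end{equation}

\section{Estimating curvature terms and Chern forms}
\label{SecCurv}

In this section $(M,g)$ is a compact K\"ahler manifold with K\"ahler form $\omega$, and $\RR$ is $k$-positive for some $k \leq n/2$.

By \eqref{Kraus}, \eqref{Complete} and \eqref{Nu} we have $\rho \geq n\lambda_k - \nu > \nu$. The absolute values of the negative $\lambda_\alpha$ add up to at most $\nu$. Therefore
\begin{equation}
\label{RicciBound}
\rho > \nu \geq 0, \qquad \sum_\alpha |\lambda_\alpha| \, \Xi_\alpha^2 \leq \rho + 2\nu \leq 3\rho.
\end{equation}
In particular, $M$ is Fano.

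\begin{proposition}
\label{Jacobi}
Let $v \neq 0$. The Hermitian form $R(v,\bar v,\cdot,\bar{\cdot})$ has positive trace on every complex subspace $W \subset v^\perp$ with $\dim W \geq k/2$.
\end{proposition}
\begin{proof}
For $|v|=1$ the trace is $\sum \lambda_\alpha q_\alpha$ with $q_\alpha = |\operatorname{pr}_W \Xi_\alpha v|^2$. Since $\Xi_\alpha$ is Hermitian and $W \perp v$, we have $q_\alpha \leq \frac12$. Moreover $\sum q_\alpha = \dim W$, so lemma \ref{Weights} applies.
\end{proof}

\begin{corollary}
\label{Splitting}
Let $f \colon \CP^1 \to M$ be holomorphic and nonconstant, and let $N$ be the quotient of $f^*T$ by the line subbundle containing the image of $df$. Every quotient bundle of $N$ of rank at least $k/2$ has positive degree. In particular, $f^*T$ has more than $3n/4$ positive summands.
\end{corollary}
\begin{proof}
Curvature increases in quotient bundles, so the first claim follows from proposition \ref{Jacobi}. The sum of the nonpositive summands of $f^*T$ is a quotient of $N$, and hence has rank less than $k/2$.
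\end{proof}

\begin{proposition}
\label{Ch2}
We have $\int_M \ch_2(T) \wedge \omega^{n-2} > 0$.
\end{proposition}
\begin{proof}
Set $c_{\alpha\beta} = |[\Xi_\alpha,\Xi_\beta]|^2$. The Chern-Weil integrand is a positive multiple of
\[
\sum_\alpha \lambda_\alpha^2 \left( (\tr \Xi_\alpha)^2 - 1 \right) = |\rho|^2 - \sum_\alpha \lambda_\alpha^2 = \frac12 \sum_{\alpha,\beta} \lambda_\alpha \lambda_\beta c_{\alpha\beta},
\]
where both equalities follow from \eqref{Kraus}. Let $\tau_\alpha$ be the squared norm of the trace-free part of $\Xi_\alpha$. Diagonalizing $\Xi_\alpha$ gives $c_{\alpha\beta} \leq 2\tau_\alpha$ and $\sum_\beta c_{\alpha\beta} = 2n\tau_\alpha$. With $\mu_\alpha = \lambda_\alpha + \nu_\alpha \geq \lambda_k$ we obtain
\[
\sum_{\alpha,\beta} \lambda_\alpha \lambda_\beta c_{\alpha\beta}
\geq \sum_{\alpha,\beta} \mu_\alpha (\mu_\beta - 2\nu_\beta) c_{\alpha\beta}
\geq (2n\lambda_k - 4\nu) \sum_\alpha \mu_\alpha \tau_\alpha > 0. \qedhere
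\]
\end{proof}

Nakano's vanishing theorem states that $H^1(M,K_M \otimes E)=0$ if the curvature of $E$ defines a positive definite Hermitian form on $T \otimes E$. The following application is in the spirit of Calabi-Vesentini \cite{CV60} and Demailly-Skoda \cite{DS80}.

\begin{proposition}
\label{Rigid}
We have $H^1(M,T)=0$.
\end{proposition}
\begin{proof}
Take $E = T \otimes \det T$. Let $u = \sum u_a \otimes e_a \neq 0$ for a unitary basis $e_a$, and regard $u$ as the matrix with columns $u_a$. By \eqref{Bianchi} and \eqref{Kraus}, the Nakano form of $E$ is
\[
\sum_{a,b} R(u_a,\bar u_b,e_a,\bar e_b) + \sum_a \langle \rho u_a,u_a\rangle = \sum_\alpha \lambda_\alpha q_\alpha,
\qquad q_\alpha = \tfrac12 |\Xi_\alpha u + (\Xi_\alpha u)^{t}|^2.
\]
Here $q_\alpha \leq 2|u|^2$, and $\sum q_\alpha = (n+1)|u|^2$ by \eqref{Complete}. Now apply lemma \ref{Weights}.
\end{proof}

The curvature assumption does not bound the ratios of the Ricci eigenvalues. The next estimate holds nevertheless.

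\begin{proposition}
\label{ChernBound}
For $1 \leq j \leq n$ the Chern forms satisfy
\[
| c_j \wedge \omega^{n-j} | \leq 80^n n^{-j} \, c_1^j \wedge \omega^{n-j}.
\]
\end{proposition}
\begin{proof}
Choose a unitary basis $e_a$ with $\rho e_a = \rho_a e_a$ and set $\Xi_\alpha' = \rho^{-1/4}\Xi_\alpha \rho^{-1/4}$. On the space of endomorphisms consider the self-adjoint operators
\[
\RR' = \sum_\alpha \lambda_\alpha \tr(\Xi'_\alpha \, \cdot) \, \Xi'_\alpha,
\qquad
\mathfrak{S} = \sum_\alpha |\lambda_\alpha| \tr(\Xi'_\alpha \, \cdot) \, \Xi'_\alpha.
\]
We first show that
\begin{equation}
\label{Covariance}
\tr \mathfrak{S} \leq 3n, \qquad 0 \leq \mathfrak{S} \leq 5.
\end{equation}
The trace bound follows from $|\Xi'_\alpha|^2 \leq \tr(\rho^{-1}\Xi_\alpha^2)$ and \eqref{RicciBound}. Suppose that $\RR'(S') = \mu S'$ with $S' \neq 0$ Hermitian. Then $S = \rho^{-1/4}S'\rho^{-1/4}$ satisfies
\[
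\mu S = \rho^{-1/2} \Big( \sum_\alpha \lambda_\alpha \Xi_\alpha S \Xi_\alpha \Big) \rho^{-1/2}.
\]
By \eqref{RicciBound}, the operator norm of the right hand side is at most three times that of $S$. Hence $\RR' \leq 3$. Finally, $\mathfrak{S} - \RR'$ is nonnegative with trace at most $2\nu/\min_a \rho_a \leq 2$. This proves \eqref{Covariance}.

For index sets $I,K$ of size $j$, let $\rho_K = \prod_{a \in K}\rho_a$, and let $D_{KI}$ be the symmetric $j$-linear form with $D_{KI}(S,\ldots,S) = \det S_{KI}$. Normalize top degree forms so that $c_1^j \wedge \omega^{n-j} = j! \sum_K \rho_K$. Expanding the determinant that defines $c_j$ as in Bott-Chern \cite{BC65}, and using the last expression in \eqref{Bianchi}, we get
\begin{align*}
c_j \wedge \omega^{n-j}
&= \frac{1}{j!} \sum_{I,K} \ \sum_{\sigma,\sigma',\tau,\tau' \in S_j} \sgn(\sigma\sigma'\tau\tau') \prod_{s=1}^j R(e_{i_{\sigma s}}, \bar e_{i_{\sigma' s}}, e_{k_{\tau' s}}, \bar e_{k_{\tau s}}) \\
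&= j! \sum_{I,K} \sqrt{\rho_I\rho_K} \sum_{\alpha_1,\ldots,\alpha_j} \lambda_{\alpha_1} \cdots \lambda_{\alpha_j} \, |D_{KI}(\Xi'_{\alpha_1},\ldots,\Xi'_{\alpha_j})|^2.
\end{align*}

Let $G = \sum |\lambda_\alpha|^{1/2} g_\alpha \Xi'_\alpha$ with independent standard complex Gaussians $g_\alpha$. If every $\lambda_\alpha$ is replaced by $|\lambda_\alpha|$, the inner sum becomes $\frac{1}{j!} \mathbb{E} |\det G_{KI}|^2$. This number is symmetric in $I$ and $K$, as the $\Xi'_\alpha$ are Hermitian. Using $2\sqrt{\rho_I\rho_K} \leq \rho_I + \rho_K$ and the Cauchy-Binet formula, we find
\[
|c_j \wedge \omega^{n-j}| \leq \sum_K \rho_K \, \mathbb{E} \det (GG^*)_{KK} \leq j^{-j} \, \mathbb{E}|G|^{2j} \sum_K \rho_K.
\]
The covariance of $G$ is $\mathfrak{S}$. Thus \eqref{Covariance} yields
\[
\mathbb{E}|G|^{2j} \leq 10^j j! \, \mathbb{E} \exp(|G|^2/10) = 10^j j! \det(1 - \mathfrak{S}/10)^{-1} \leq 10^j j! \, e^n.
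\]
The claim follows since $(n/j)^j \leq e^n$ and $10e^2<80$.
\end{proof}

\section{The Fano index}
\label{SecIndex}

Corollary \ref{Splitting} shows that free rational curves have large degree. To see that $c_1(M)$ is equally divisible, we combine two known methods. One is the Morse theory of Schoen-Wolfson \cite{SW98} and Kim-Wolfson \cite{KW01}. The other is the observation of de Jong-Starr \cite{dJS07} and Araujo-Castravet \cite{AC12} that positivity of $\ch_2$ passes to the anticanonical class of spaces of rational curves.

\begin{proposition}
\label{Index}
Let $M$ be a compact connected K\"ahler manifold of dimension $n \geq 12$ with $\floor{n/2}$-positive K\"ahler curvature operator. Then $c_1(M) = \iota \, c_1(L)$ and $\iota > \frac{3n}{4}+1$.
\end{proposition}
\begin{proof}
By theorem \ref{PW} we have $h^{p,p}=1$ for all $p$, so section \ref{SubCurves} applies. On a free curve, $T$ has a summand of degree at least two. Hence corollary \ref{Splitting} gives $\iota > \frac{3n}{4}+1$. If $\iota = n+1$, then $M=\CP^n$ by Cho-Miyaoka-Shepherd-Barron \cite{CMSB02}. Assume that $\iota \leq n$. We have to show that $e=1$ in \eqref{PullbackL}.

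Choose $x$ general and then $y$ general. Since $\dim U_x<n$, no rational curve of degree $\iota$ joins $x$ and $y$. Therefore the image in $M$ of
\[
F = U_x \times_M U_y
\]
avoids $x$ and $y$, and $F \to M$ is finite.

The maps $\ev_x$ and $\ev_y$ are transversal. Indeed, on the manifold of free maps $f \colon \CP^1 \to M$ of degree $\iota$, evaluation at any one point is a submersion. So the pairs $(f,p)$ with $p \in U_x$ and $f(\infty) = \ev_x(p)$ form a manifold. Transversality holds if $y$ is a regular value of $(f,p) \mapsto f(0)$. Thus $F$ is smooth of dimension $2\iota-2-n > n/2$.

Put $H = c_1(L)/e$, so that $c_1(M) = \iota H$. By proposition \ref{Ch2} we have $\ch_2(T) = \beta H^2$ with $\beta>0$. Equation \eqref{PullbackL} gives $\pi_*\ev_x^*H^2 = \psi$, and the relative tangent bundle of $\pi$ has class $2\Sigma_x + \pi^*\psi$. By (d) in section \ref{SubCurves},
\[
c_1(U_x) = \left(\beta + \frac{\iota}{2}\right) \ev_x^*H \quad \text{on } U_x \setminus \Sigma_x.
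\]
The same holds for $y$. By adjunction, $c_1(F)$ is the pullback of $2\beta H$. Every component of $F$ is therefore Fano, and thus simply connected.

Let $Y_0 \subset U_x$ and $Y_1 \subset U_y$ be the preimages of two general very ample divisors in $M$. They are connected manifolds, disjoint from the sections. By the theorems of Bertini and Lefschetz, $F' = Y_0 \times_M Y_1 \subset F$ is a manifold with simply connected components. By corollary \ref{Splitting} and (c), the maps $Y_i \to M$ have rank greater than $\frac{3n}{4}-1$ at every point.

Consider the energy functional on
\[
\mathcal{P} = \{ (p_0,\gamma,p_1) \mid p_i \in Y_i, \ \gamma \colon [0,1] \to M, \ \gamma(0) = \ev_x(p_0), \ \gamma(1) = \ev_y(p_1) \}.
\]
Its zero set is $F'$. We claim that all other critical points have index at least two. At such a point, $\gamma$ is a geodesic orthogonal to the images of $T_{p_0}Y_0$ and $T_{p_1}Y_1$. The parallel fields $V$ along $\gamma$ with end values in these images form a complex vector space $W \perp \dot\gamma$ of dimension greater than $\frac n2 - 1$. Lift the end values complex linearly to $T_{p_i}Y_i$. Since the maps are holomorphic and $g$ is K\"ahler, the boundary terms of the second variation $I$ change sign when $V$ is replaced by $JV$. Thus
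\[
I(V,V) + I(JV,JV) = - c \int_0^1 R(\dot\gamma,\bar{\dot\gamma},V,\bar V) \, dt
\]
with $c>0$. By proposition \ref{Jacobi}, the integral is positive definite on a subspace of $W$ of complex dimension greater than $\frac n4 - 1 \geq 2$. Every real hyperplane in this subspace contains a complex line, so $I$ cannot be nonnegative on it. This proves the claim.

After approximation by broken geodesics, \cite[Lemma 22.5]{Mil63} shows that the pair $(\mathcal{P},F')$ is $1$-connected. That lemma requires the minimum set to be a manifold and allows the other critical points to be degenerate. Hence $\pi_1(\mathcal{P})=0$. The homotopy sequence of the fibration $\Omega M \to \mathcal{P} \to Y_0 \times Y_1$ now shows that $\pi_2(Y_0)$ and $\pi_2(Y_1)$ generate $\pi_2(M) = H_2(M,\Z)$. By \eqref{PullbackL}, all periods of $c_1(L)$ are divisible by $e$. So $e=1$.
\end{proof}

\section{Chern characters of Fano manifolds of large index}
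\label{SecArith}

In this section we prove Theorem \ref{ThmC}. Constants $C$, and those implicit in $O(\cdot)$, depend only on $A$. We always assume that $n$ is large in terms of $A$.

Since $\gamma_1 > \frac{n+1}{2}$, we have $e=1$ and $\iota=\gamma_1$ in section \ref{SubCurves}. We call the curves in $Z_x$ {\em lines}. Set
\[
r = n+1-\iota \leq \frac n4, \qquad d = H^n, \qquad \chi(l) = \chi(M,L^l).
\]

\subsection{The degree and the Chern roots}

The first lemma combines a multiplicity estimate of the type used by Nadel \cite{Nad91} with a count of sections along a line. For a related volume estimate see Li-Miao \cite{LM25}.

\begin{lemma}
\label{Degree}
We have $d \leq 1.8^n$.
\end{lemma}
\begin{proof}
Let $0 \neq s \in H^0(M,L^m)$ have multiplicity $\mu$ at the general point $x$. Let $j$ be its order along a line in $Z_x$ with normal bundle $N = \OO(1)^{\iota-2} \oplus \OO^r$. The leading term of $s$ is a nonzero section of $\Sym^j N^* \otimes \OO(m)$ that vanishes to order at least $\mu-j$ at $x$. Hence $j \geq \mu-m$. By semicontinuity, $s$ has multiplicity at least $\mu - m$ at every point of $\ev_x(U_x)$.

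For general $y$ the varieties $\ev_x(U_x)$ and $\ev_y(U_y)$ meet, since they have dimension $\iota-1 \geq n/2$ and their classes are positive multiples of $H^r$. If $\mu>2m$, then $s$ would vanish on a line through every general $y$. Thus $j \leq \mu \leq 2m$.

It follows that $h^0(L^m) \leq \sum_{j \leq 2m} h^0(\Sym^j N^* \otimes \OO(m))$. This sum counts the triples
\[
(a,b,c) \in \Z_{\geq 0}^{\iota-2} \times \Z_{\geq 0}^{r} \times \Z_{\geq 0} \quad \text{with} \quad |a|+|b| \leq 2m, \quad |a|+c \leq m.
\]
They lie in the simplex $3|a|+|b|+2c \leq 4m$. Letting $m \to \infty$ gives $d \leq 4^n/(2 \cdot 3^{\iota-2})$, and $4 \cdot 3^{-3/4}<1.76$.
\end{proof}

Define $a_1,\ldots,a_n \in \C$ by $\sum_j \gamma_j z^j = \prod_i (1+a_i z)$ and put $a_0=0$. Set
\[
w(z) = \sum_{i=0}^n e^{a_i z}, \qquad E(z) = \frac{1-e^{-z}}{z}, \qquad t = e^{-z}, \qquad u = 1-t.
\]
Then $w(H) = \ch(T)+1$, and the Todd class is $\prod_i E(a_iH)^{-1}$.

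Kodaira vanishing gives $\chi(l)=0$ for $-\iota<l<0$ and $\chi(l) = h^0(L^l)$ for $l \geq 0$. Therefore
\[
\sum_{l \geq 0} \chi(l) t^l = \frac{h(t)}{(1-t)^{n+1}}
\]
for a polynomial $h$ of degree at most $r$ with $h(0)=1$ and $h(1)=d$. Equivalently, $\chi(l)$ is the coefficient of $z^n$ in $e^{lz} h(e^{-z}) E(z)^{-n-1}$. Comparison with the Riemann-Roch formula for all $l$ yields
\begin{equation}
\label{RR}
\Phi(z) := \frac{h(e^{-z})}{h(1)} \, E(z)^{-n-1} \prod_{i} E(a_i z) = 1 + O(z^{n+1}).
\end{equation}

\begin{lemma}
\label{Roots}
There is an integer $B \geq 1$, depending only on $A$, such that $|a_i| \leq B$ for all $i$.
\end{lemma}
\begin{proof}
Let $X$ be the largest of the numbers $|a_i|$ and $|1-\zeta|^{-1}$, where $\zeta$ runs through the roots of $h$. Suppose that $X \geq 100$. The function $\Phi$ is holomorphic on $|z| \leq 1$. It has a zero $z_0$ with $|z_0| \leq 2\pi/X$, namely $2\pi\ii/a_i$ or $-\log\zeta$.

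Jensen's formula gives $\prod_i \max\{1,|a_i|\} \leq (n+1)A^n$. So at most $Cn/\log X$ of the $a_i$ exceed $\sqrt X$ in modulus, and $\sum |a_i| \leq CnX/\log X$. On the circle $|z| = 100/X$ we have
\[
\left| \frac{h(e^{-z})}{h(1)} \right| = \prod_\zeta \left| 1 + \frac{e^{-z}-1}{1-\zeta} \right| \leq 201^{n/4},
\qquad |E(z)|^{-1} \leq e^{2|z|}, \qquad |E(a_iz)| \leq e^{|a_iz|}.
\]
Hence $|\Phi| \leq 201^{n/4} e^{Cn/\log X} \leq 4^n$ on this circle if $X$ exceeds a constant depending on $A$. The Schwarz lemma and \eqref{RR} then give the contradiction
\[
1 = |\Phi(z_0)-1| \leq (2\pi/100)^{n+1}(4^n+1) < 1. \qedhere
\]
\end{proof}

\subsection{Hankel determinants}

Let $\mathcal{K} \subset \C[[z]]$ be the ring of all series $G$ such that $G(H)$ is the Chern character of a virtual holomorphic vector bundle. It contains $t^{\pm1}$ and $w$. The coefficients of its elements are rational up to order $n$.

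\begin{lemma}
\label{Denominators}
For $0 \leq j \leq n$, the coefficients of $z^j$ of the elements of $\mathcal{K} \cap z^j\C[[z]]$ form a group $\delta_j^{-1}\Z$ with an integer $1 \leq \delta_j \leq 4^j$. If $j \leq \sqrt n$, then $\delta_j \leq 1.9^j$.
\end{lemma}
\begin{proof}
Clearly $\delta_0=1$, and the group contains $\Z$ because $u^j \in \mathcal{K}$. Let $j \geq 1$, $m = \floor{n/j}$ and $G = \gamma z^j + \ldots \in \mathcal{K}$. A virtual bundle with Chern character $G^m u^{n-mj}$ has Euler characteristic $\gamma^m d \in \Z$. So the denominator of $\gamma$ is at most $d^{1/m}$, and lemma \ref{Degree} gives both bounds.
\end{proof}

The next proof is a quantitative form of the argument of P\'olya \cite{Pol28}, including Kronecker's criterion for linear recurrences. It works because $1.9^2<4$.

\begin{lemma}
\label{Periodic}
For $|z| \leq \frac15$ we have $|w(z+2\pi\ii) - w(z)| \leq e^{-\sqrt n/2}$.
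\end{lemma}
\begin{proof}
Write $t^B w = \sum_i (1-u)^{B-a_i} = \sum_j w_j u^j$. For $0 \leq \operatorname{Re}\beta < j$, the beta integral gives
\[
(-1)^j \binom{\beta}{j} = -\frac{\sin \pi\beta}{\pi} \int_0^1 s^{j-\beta-1}(1-s)^\beta \, ds.
\]
Set $b = 2B+1$. By lemma \ref{Roots} there is a function $\phi$ with $|\phi| \leq Cn$ such that
\[
w_{b+j} = \int_0^1 s^j \phi(s) \, ds \quad \text{for } j \geq 0.
\]
Also $|w_j| \leq Cn$ for all $j$. Consider
\[
\Delta_N = \det (w_{b+i+j})_{0 \leq i,j<N}, \qquad \Delta_0=1,
\]
for $N \leq N_1 := \floor{\sqrt n/3}$. In this Gram determinant we may replace $s^i$ by the monic Chebyshev polynomial of degree $i$ on $[0,1]$, which is bounded by $2 \cdot 4^{-i}$. Thus
\[
|\Delta_N| \leq N! \, (Cn)^N 4^{-N(N-1)}.
\]

On the other hand, reduce $\mathcal{K}$ modulo $u^{b+2N-1}$ and use the powers of $u$ as coordinates. By lemma \ref{Denominators}, the result is a lattice of covolume $\prod_{j<b+2N-1}\delta_j^{-1}$. The lattice vectors
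\[
1,u,\ldots,u^{b+N-2}, \quad t^Bw, \ u t^Bw, \ \ldots, \ u^{N-1}t^Bw
\]
have determinant $\pm\Delta_N$. Hence $\Delta_N=0$ or $|\Delta_N| \geq 1.9^{-(b+2N)^2/2}$. Comparing the two bounds, we see that the largest $l \leq N_1$ with $\Delta_l \neq 0$ satisfies $l \leq C\log n$.

As $\Delta_l \neq 0$, there is a monic polynomial $P$ of degree $l$ with $\int_0^1 s^jP\phi \, ds=0$ for $j<l$. This equation in fact holds for all $j<N_1$. Otherwise let $j$ be the first index where the integral has a value $\eta \neq 0$. In the basis $1,\ldots,s^{l-1},P,sP,\ldots,s^{j-l}P$ the Gram matrix is block diagonal, and its second block vanishes above the antidiagonal. So $\Delta_{j+1} = \pm\Delta_l\eta^{j-l+1} \neq 0$, contrary to the choice of $l$.

Let $P^*(u)$ be a multiple of $u^lP(1/u)$ whose largest coefficient has modulus one. We have shown that
\[
\Psi(z) := P^*(u) \, t^B w(z) - V(u) = O(z^{N_1})
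\]
for a polynomial $V$ of degree less than $b+l$, with coefficients bounded by $Cn^2$. The function $\Psi$ is entire, and $|\Psi| \leq n^C$ on $|z|=100$. Hence $|\Psi| \leq n^C 10^{-N_1}$ for $|z| \leq 10$. Notice that
\[
\Psi(z+2\pi\ii) - \Psi(z) = P^*(u) \, t^B \left( w(z+2\pi\ii) - w(z) \right).
\]

Choose $\varrho \in [\frac14,\frac12]$ at distance at least $\frac{1}{10(l+1)}$ from $|\zeta|$ for all roots $\zeta$ of $P^*$. On $|u|=\varrho$ we have $|u-\zeta| \geq \frac{1+|\zeta|}{20(l+1)}$, and thus $|P^*(u)| \geq (20(l+1))^{-l}$. The asserted bound therefore holds for $z=-\log(1-u)$ with $|u|=\varrho$. This curve encloses the disc $|z| \leq \frac15$, and the maximum principle finishes the proof.
\end{proof}

\begin{proposition}
\label{Laurent}
There are $e_j \in \Q$ with $w(z) = \sum_{|j| \leq 2B} e_j e^{jz} + O(z^{n+1})$.
\end{proposition}
\begin{proof}
Consider the functional $\Lambda(f) = \sum_i (e^{2\pi\ii a_i}-1) f(a_i)$. By lemma \ref{Periodic}, Cauchy's estimate and lemma \ref{Roots},
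\[
|\Lambda(\zeta^j)| \leq \min \{ j! \, 5^j e^{-\sqrt n/2}, \ CnB^j \}.
\]
Use the first bound for $j \leq \log^2 n$ and the second otherwise. It follows that $\Lambda(f) \to 0$ as $n \to \infty$, uniformly for holomorphic $f$ with $|f| \leq C$ on $|\zeta| \leq 2B$.

Let $\ell_j$ be the Lagrange interpolation polynomials for the nodes $-2B,\ldots,2B$. Set $e_j = \sum_i \ell_j(a_i)$ and $W(z) = \sum_j e_j e^{jz}$. For $|z| \leq 4$ the function
\[
f_z(\zeta) = \frac{e^{\zeta z} - \sum_j \ell_j(\zeta)e^{jz}}{e^{2\pi\ii\zeta}-1}
\]
is holomorphic and bounded by $C$ on $|\zeta| \leq 2B$. So $w(z) - W(z) = \Lambda(f_z)$ tends to zero uniformly on $|z| \leq 4$.

By construction $W = w + O(z^{4B+1})$. Modulo $z^{4B+1}$, the ring $\Z[u]$ has index $m = \delta_0 \cdots \delta_{4B} \leq C$ in $\mathcal{K}$. As $t^{2B}W$ is a polynomial in $u$ of degree at most $4B$, it follows that $mW \in \Z[t^{\pm1}]$. Thus $m(w-W) \in \mathcal{K}$. For large $n$ and every $j$, its coefficient of $z^j$ has modulus less than $4^{-j}$. By lemma \ref{Denominators} it cannot have a first nonzero coefficient of order at most $n$.
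\end{proof}

\subsection{The exponents}

\begin{lemma}
\label{Hilbert}
We have $e_0=0$ and
\[
\sum_{l \geq 0}\chi(l)t^l = \prod_{j \geq 1}(1-t^j)^{-e_j-e_{-j}}.
\]
Moreover, $h^0(L) \geq \iota$.
\end{lemma}
\begin{proof}
The logarithm of the Todd class is linear in the Chern character. So we may replace $\prod_i E(a_iz)$ by $\prod_j E(jz)^{e_j}$ in \eqref{RR}. Since $\sum e_j=n+1$, logarithmic differentiation gives
\[
\frac{e_0}{z} - \frac{th'(t)}{h(t)} - \frac{(n+1)t}{1-t} + \sum_{j \geq 1}(e_j+e_{-j})\frac{jt^j}{1-t^j} + \sum_{j \geq 1} je_{-j} = O(z^n).
\]
After multiplication by $z\,h(t)\prod_{j=1}^{2B}(1-t^j)$, the left hand side is $V_0(t)+zV_1(t)$ with polynomials of degree at most $r+C$. Such a function of $z$ solves a linear differential equation with constant coefficients of order $2(r+C+1) \leq n$. Since it vanishes to order $n$, it is zero, and so $V_0=V_1=0$.

Thus $e_0=0$ and the remaining rational function of $t$ vanishes. Its value at $t=0$ is $\sum_{j \geq 1} je_{-j}$, and integration gives the product formula. In particular, all roots of $h$ lie on the unit circle. Hence $h^0(L) = n+1+h'(0) \geq n+1-r$.
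\end{proof}

\begin{lemma}
\label{Negative}
We have $e_j=0$ for $j<0$.
\end{lemma}
\begin{proof}
By lemma \ref{Hilbert} there is a nonzero section $s$ of $L$ that vanishes at a general point. Its divisor $Y$ is reduced and irreducible, since $L$ generates $\Pic(M)$. Let $y \in Y$ be general. By \eqref{PullbackL}, $\ev_y^*s$ comes from a section of the ample bundle $\psi$. Its zeros form a family of lines in $Y$ through $y$, which sweeps out a set of dimension at least $\iota-2$.

By (c) in section \ref{SubCurves}, $T$ has at least $\iota-2$ positive summands on one of these lines. The line is free of degree $\iota$, so all summands have degree at most three. Hence, for $l \geq 4$, every section of $(T \otimes L^{-l})|_Y$ vanishes at $y$ and is therefore zero. Consequently
\[
s \colon H^1(M,T \otimes L^{-l-1}) \to H^1(M,T \otimes L^{-l})
\]
is injective for $l \geq 4$.

For $4 \leq l<\iota$, the bundle $T \otimes L^{-l} = \Omega^{n-1} \otimes L^{\iota-l}$ has no sections, because it is negative on a general line. By the Akizuki-Nakano theorem it has no cohomology in degrees above one. So
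\[
-h^1(T \otimes L^{-l}) = \sum_j e_j \chi(j-l).
\]
Suppose that $m \geq 1$ is maximal with $e_{-m} \neq 0$. For $l=\iota-m-1$ the sum vanishes. For $l=\iota-m$ it equals $e_{-m}\chi(-\iota) = (-1)^ne_{-m} \neq 0$. This contradicts injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $D \leq 2B$ be maximal with $e_D \neq 0$. By lemmas \ref{Hilbert} and \ref{Negative}, for $j \geq 2$ the order of $h$ at a primitive $j$-th root of unity is
\[
-(e_j + e_{2j} + e_{3j} + \ldots) \in \{0,\ldots,r\}.
\]
By descending induction all $e_j$ are integers with $|e_j| \leq Cn$. This proves the first claim. We also see that $e_j \leq 0$ if $j \geq 2$ and $j>D/2$. Furthermore $e_1 = h^0(L) \geq \iota$, and
\[
\chi(l) = \frac{e_1^l}{l!} + O(n^{l-1}) \quad \text{for } 1 \leq l \leq D.
\]

Now assume that $H^1(M,T)=0$. The higher cohomology of $T$ vanishes by the Akizuki-Nakano theorem. Therefore
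\[
\sum_{j=1}^D e_j\chi(j) = h^0(T)+1 > 0.
\]
If $D \geq 3$, then $e_D \leq -1$ and $e_{D-1} \leq 0$. The sum is then at most $-e_1^D/D! + O(n^{D-1})$, which is negative. So $D \leq 2$.

From $e_1+e_2=n+1$ and $e_1+2e_2=\iota$ we get $e_2=-r$. If $r \geq 2$, then the sum is at most
\[
e_1^2 - 2\chi(2) = e_1^2 - e_1(e_1+1) + 2r = -\iota < 0.
\]
Thus the index is at least $n$. By the theorem of Kobayashi-Ochiai \cite{KO73}, $M$ is a projective space or a quadric.
\end{proof}

\section{The complex quadric}
\label{SecQuadric}

Let $p \colon \mathcal{C} \to M$ be a holomorphic submersion of compact K\"ahler manifolds. Let $\mathcal{L} \to \mathcal{C}$ be a line bundle with a metric $e^{-\phi}$ of positive curvature on the fibers. Equip $\mathcal{E} = p_*(K_{\mathcal{C}/M} \otimes \mathcal{L})$ with the $L^2$-metric.

For $v \in T_xM$, let $\hat v$ be the lift that is $\partial\bar\partial\phi$-orthogonal to the fiber $\mathcal{C}_x$. Berndtsson's formula \cite[Theorem 1.2]{Ber11} states that, for $s \in \mathcal{E}_x$,
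\[
\langle \Theta^{\mathcal{E}}(v,\bar v)s,s\rangle = \int_{\mathcal{C}_x} \partial\bar\partial\phi(\hat v,\bar{\hat v}) \, |s|^2e^{-\phi} + \langle (\Box'+1)^{-1}\eta,\eta\rangle.
\]
Here $\Box' \geq 0$, and the form $\eta$ depends bilinearly on $v$ and $s$. By polarization, the Nakano form of $\mathcal{E}$ on $\sum_a v_a \otimes s_a$ is at least
\begin{equation}
\label{Berndtsson}
\sum_{a,b} \int_{\mathcal{C}_x} \partial\bar\partial\phi(\hat v_a,\bar{\hat v}_b) \, s_a\bar s_b \, e^{-\phi}.
\end{equation}

To estimate this integral we need a moment bound that is uniform over all quadric cones. For a nondegenerate quadratic form $Q$ on $\C^n$, $n \geq 3$, consider the measure
\[
d\mu = e^{-|\xi|^2}\delta(Q(\xi))\,d\xi
\]
on $\{Q=0\}$, where $\delta$ is the Dirac measure on $\C$.

\begin{lemma}
\label{Moments}
For all complex $n \times n$ matrices $u$ and $\Xi$ with $|\Xi|=1$,
\[
\int |\xi|^2|u\xi|^2 \, d\mu = (n-1)\int |u\xi|^2 \, d\mu,
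\qquad
\int |\xi^t \Xi u\xi|^2 \, d\mu \leq 2\int |u\xi|^2 \, d\mu.
\]
\end{lemma}
\begin{proof}
The measure $|u\xi|^2\delta(Q(\xi))\,d\xi$ is homogeneous of degree $2(n-1)$. This gives the equality.

In suitable unitary coordinates $Q=\sum g_a\xi_a^2$ with $g_a>0$. By Fourier inversion, $d\mu$ is a positive multiple of the integral over $z \in \C$ of the complex Gaussian densities
\[
\exp\left(-|\xi|^2 + \ii\operatorname{Re}(zQ(\xi))\right) d\xi.
\]
Set $\tau_a = (1+|z|^2g_a^2)^{-1} \leq 1$. Such a density has mass $\pi^n\prod_a\tau_a^{1/2}$, which is positive and integrable in $z$. So it suffices to prove the inequality for the normalized expectation $\mathbb{E}$ with $z$ fixed.

The coordinates are independent, with $\mathbb{E}|\xi_a|^2=\tau_a$ and $\mathbb{E}\,\bar\xi_a^{\,2} = -\overline{\mathbb{E}\,\xi_a^2}$. For $S=\Xi u$, Wick's formula yields
\begin{align*}
\mathbb{E}|\xi^tS\xi|^2
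&= \frac12\sum_{a,b}\tau_a\tau_b|S_{ab}+S_{ba}|^2 - \Big|\sum_a S_{aa}\,\mathbb{E}\,\xi_a^2\Big|^2 \\
&\leq 2\sum_b\tau_b|Se_b|^2 \leq 2\sum_b\tau_b|ue_b|^2 = 2\,\mathbb{E}|u\xi|^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Let $M$ be the quadric and $L$ the hyperplane bundle. Suppose that $g$ is a K\"ahler metric with $k$-positive K\"ahler curvature operator, $k \leq \frac{n-1}{2}$.

The holomorphic conformal structure of $M$ is a nondegenerate section $Q$ of $\Sym^2T \otimes L^{-2}$. Let $\mathcal{C}=\{Q=0\}$ in the bundle of lines in $T^*M$, and let $\mathcal{L}=\OO(n-1)$ with $\phi=(n-1)\log|\xi|_g^2$. Since $\det T=L^n$, adjunction gives $K_{\mathcal{C}/M} \otimes \mathcal{L} = \OO(1) \otimes p^*L^{n-2}$. Therefore
\[
\mathcal{E} = T \otimes L^{n-2}, \qquad K_M \otimes \mathcal{E} = T \otimes L^{-2} \cong \Omega^1.
\]
As $H^1(M,\Omega^1) \neq 0$, the bundle $\mathcal{E}$ cannot be Nakano positive.

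The elements of $\mathcal{E}_x$ are the linear functions of $\xi \in T_x^*M$, multiplied by the residue form of $Q$. Let $u=\sum u_a \otimes \xi_a \in T_xM \otimes \mathcal{E}_x$ be nonzero, and regard $u$ as the matrix with columns $u_a$. On the projectivized cotangent bundle, $\partial\bar\partial\log|\xi|^2$ is the sum of the vertical Fubini-Study form and the bisectional curvature in the direction dual to $\xi$. By \eqref{Bianchi}, its value on any lift of a vector $v$ is thus at least
\[
|\xi|^{-2}\sum_\alpha\lambda_\alpha|\xi(\Xi_\alpha v)|^2.
\]
Insert this in \eqref{Berndtsson} and use polar coordinates on the cone over $\mathcal{C}_x$. The Nakano form on $u$ is then at least a positive multiple of
\[
\sum_\alpha\lambda_\alpha q_\alpha, \qquad q_\alpha=\int|\xi^t\Xi_\alpha u\xi|^2 \, d\mu.
\]
Put $q=2\int|u\xi|^2d\mu>0$. By \eqref{Complete} and lemma \ref{Moments}, $q_\alpha \leq q$ and $\sum q_\alpha=\frac{n-1}{2}q$. So $\mathcal{E}$ is Nakano positive by lemma \ref{Weights}, a contradiction.
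\end{proof}

\section{Proofs of the main theorems}
\label{SecMain}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The manifold $M$ is Fano by \eqref{RicciBound}, and $h^{p,p}=1$ for all $p$ by theorem \ref{PW}. Proposition \ref{Index} gives $\frac{3n}{4}+1<\gamma_1 \leq n+1$. The K\"ahler class is a multiple of $H$, so integration of proposition \ref{ChernBound} yields
\[
|\gamma_j| \leq 80^n(\gamma_1/n)^j \leq 100^n.
\]
Moreover, $H^1(M,T)=0$ by proposition \ref{Rigid}. For large $n$, Theorem \ref{ThmC} with $A=100$ shows that $M$ is a projective space or a quadric.

For even $n$ the quadric has $h^{n/2,n/2}=2$. For odd $n$ it is excluded by Theorem \ref{ThmD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $k=\floor{n/2}$. The assumption implies $\lambda_k \geq 0$. If $\lambda_k$ vanishes identically, then so does $\lambda_1$. In this case $\RR \geq 0$, and the bisectional curvature is nonnegative by \eqref{Bianchi}. The description of the universal cover is then Mok's theorem \cite{Mok88}.

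Suppose that $\lambda_k>0$ somewhere, and run the K\"ahler-Ricci flow for a short time. By Hamilton \cite{Ham86}, in an evolving frame $(\partial_t-\Delta)\RR$ is a positive multiple of $\RR^2+\RR^{\#}$. This quadratic expression is nonnegative on nonnegative operators. Comparing $\RR$ with its positive part, we see that it is bounded below by $-C\lambda_1^-$, where $\lambda_1^-=\max\{-\lambda_1,0\}$.

For $0 \leq Kt \leq \frac12$ the function
\[
f=\lambda_1+\ldots+\lambda_{k-1}+\left(\tfrac12+Kt\right)\lambda_k
\]
is a minimum of weighted traces of $\RR$ over orthonormal $k$-frames. Hence, in the barrier sense,
\[
(\partial_t-\Delta)f \geq K\lambda_k-C\lambda_1^-
\]
with $C$ independent of $K$. We have $\lambda_k \geq -|f|$ and $\lambda_1^- \leq |f|+k|\lambda_k|$. For $K=Ck$ it follows that $(\partial_t-\Delta)f \geq -C'|f|$.

At time zero, $f$ is nonnegative and not identically zero. By the strong maximum principle, $f>0$ for small $t>0$. The evolved metric is therefore $k$-positive, and Theorem \ref{ThmA} applies.
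\end{proof}

\begin{remark} \normalfont
\label{FourPositive}
Only Theorem \ref{ThmC} requires very large dimensions, and for $k=4$ it can be avoided. Let $n \geq 9$. By corollary \ref{Splitting}, the bundle $N$ of any rational curve has degree at least $n-2$. So every rational curve has anticanonical degree at least $n$. Dedieu-H\"oring \cite{DH17} proved that such a Fano manifold is a projective space or a quadric. By Theorem \ref{ThmD}, every compact connected K\"ahler manifold of dimension $n \geq 9$ with $4$-positive K\"ahler curvature operator is thus biholomorphic to $\CP^n$.
\end{remark}

\end{document}
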